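# The Dvořák–Postle conjecture on the number of 3-colorings of triangle-free planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every triangle-free planar graph on $n$ vertices has at least $c^{n^{\gamma}}$ proper 3-colorings, where $c>1$ is an absolute constant and $\gamma=\log_{9/2}3\approx0.7304$. This confirms a conjecture of Dvořák and Postle, whose construction shows that the exponent is optimal. The previous best exponent was $1/2$.

## 1. Introduction

By Grötzsch's theorem [12], triangle-free planar graphs are 3-colorable. Thomassen [15] conjectured that they have exponentially many 3-colorings, and proved the lower bound $2^{n^{1/12}/20000}$. Asadi, Dvořák, Postle and Thomas [2] improved this to $2^{\sqrt{n/212}}$, which to our knowledge is the best previous general bound. Exponential bounds are known for girth five [15] and for bounded maximum degree [7].

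Thomassen [16] later disproved his conjecture. Dvořák and Postle [9] then constructed infinitely many examples with at most $64^{n^\gamma}$ colorings, where $\gamma=\log_{9/2}3$. They conjectured a matching lower bound [9, Conjecture 1]. We prove it.

**Theorem 1.** *There is a constant $c>1$ such that every triangle-free planar graph on $n$ vertices has at least $c^{n^{\gamma}}$ proper 3-colorings.*

Thus the minimum number of colorings is $2^{\Theta(n^\gamma)}$ along the orders covered by [9].

Throughout, a *coloring* is a proper coloring with colors $1,2,3$. It *satisfies* a pair of vertices if it gives them different colors. Put
$$p=\log_23,\qquad \beta=1-1/p,\qquad\text{so that}\qquad \gamma=1/(1+\beta).$$
We derive Theorem 1 from the following result.

**Theorem 2.** *There is a constant $K$ with the following property. Let $G$ be a triangle-free graph, let $X$ be a set of pairs of vertices such that $G+X$ is planar, and let $w:X\to[0,\infty)$. Then some coloring of $G$ satisfies pairs of total weight at least $\|w\|_p/K$.*

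In particular, $|X|^{\log_32}/K$ pairs can be satisfied. This is sharp up to the constant: the graphs in [9] have $3^\ell$ such pairs, of which at most $2^\ell$ can be satisfied. Theorem 2 therefore gives the correct order of growth in the request problem of Dvořák and Sereni [10], who discovered the link between requests and counting.

**Method.** Section 4 shares the dual viewpoint used by Choi, Ekstein, Holub and Lidický [3], following [5], for a precolored 9-cycle. A coloring is a nowhere-zero $\mathbb Z_3$-flow in the dual, and this flow is conserved over the integers at each 4-face. Quadrangulated regions are then governed by small cuts, and crossing cuts can be analyzed by linear inequalities.

In Section 3, we color a family of paths of length three in three complementary ways. This produces the exponent $p$. In Section 4, we analyze crossing cuts to compress quadrangulated regions. After compression, Section 5 shows that $\Omega(k^{3/4})$ of any $k$ individually feasible requests can be satisfied together. This is enough because $3/4>1/p$.

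## 2. Preliminaries

Plane graphs are drawn on the sphere, possibly with a designated outer face.

### Cited results

**Theorem A** (Grötzsch [12], Aksenov [1], Gimbel and Thomassen [11]). *Triangle-free planar graphs are 3-colorable. If the outer face of a triangle-free plane graph is bounded by an induced cycle $C$ of length at most six, then a coloring of $C$ extends to the graph, unless $|C|=6$ and every two opposite vertices have the same color.*

For $Z\subseteq V(H)$, viewed as an edgeless subgraph, $H$ is *$Z$-critical* if $H\ne Z$ and, for each proper subgraph $H'\supseteq Z$, some coloring of $Z$ extends to $H'$ but not to $H$.

**Theorem B** (Dvořák, Král' and Thomas [4, Theorem 2.2]). *There is a constant $\eta$ such that in every $Z$-critical triangle-free plane graph without separating 4-cycles, the faces of length at least five have total length at most $\eta|Z|$.*

The reduced Thomas–Walls graph $T_n$ consists of 4-cycles $K_i=x_iu_iy_iv_i$ for $1\le i\le n$, disjoint except that $x_{i+1}=u_i$, together with the edges $v_iy_{i+1}$.

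A *patch* is a quadrangulation of a disk bounded by an induced 6-cycle. To *patch* a plane graph, choose an independent set of vertices of degree three. Replace each chosen vertex, with neighbors $r_1,r_2,r_3$, by a patch bounded by $r_1s_1r_2s_2r_3s_3$. The patch is drawn close to the three deleted edges, and its vertices other than the $r_i$ are new.

**Theorem C** (Dvořák and Lidický [6, Theorem 1.4]). *Let $H$ be a plane graph with outer 4-cycle $C$. Suppose that $H$ has exactly two triangles and that they share an edge $ab$. If some coloring of $C$ does not extend to $H$, then $H-ab$ has a subgraph obtained by patching a plane drawing of some $T_n$, where $\{u_n,v_n\}=\{a,b\}$ and $x_1,y_1$ are opposite on $C$.*

The theorem in [6] allows any two triangles. Its other outcomes are tents, chains ending in Havel's quasi-edge, and chains in which an end of the added edge is patched. Each contains two edge-disjoint triangles, so none occurs here.

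**Theorem D** (Kierstead and Yang [13]). *For every $\ell$ there is $h$ such that every planar graph has vertex sets $W(v)$ of size at most $h$ with the following property: every $u$–$v$ path of length at most $2\ell$ meets $W(u)\cap W(v)$.*

This is the boundedness of weak coloring numbers. Take $W(v)$ to be the weakly $2\ell$-reachable set and consider the least vertex of the path.

### Sturdy graphs

In a multigraph, let $d(S)$ be the number of edges with exactly one end in $S$.

A plane graph is *sturdy* if it is simple, connected and triangle-free, it has at least four faces, and every 4-cycle bounds a face. We also call its dual sturdy. By cycle–cut duality, a connected dual is sturdy exactly when it has at least four vertices and every cut of size at most four has a side consisting of one loopless vertex of degree four.

In a sturdy graph, no two vertices have three common neighbors, since otherwise the graph would be $K_{2,3}$. In particular, distinct 4-faces have no common diagonal.

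### Requests

A colored 4-cycle has one of three *states*: it is bichromatic, or exactly one of its two diagonals is satisfied. The state determines the coloring up to permuting colors.

We use two kinds of *request* with diagonal $ab$ on a 4-face $uazb$.

* A *simple request* $\rho$ is the pair $ab$ with a weight $w\ge0$. Its *value* is $w$ if $ab$ is satisfied, and $0$ otherwise. Its *size* is $|\rho|=w$.
* A *double request* $\rho$ consists of pairs $am,mb$ with weights $w_1,w_2\ge0$. Here $m$ is an auxiliary vertex adjacent to $u$ and $z$. It is not part of the graph and is always colored optimally. Thus the value is $w_1+w_2$ if the face is bichromatic, $\max(w_1,w_2)$ if $ab$ is satisfied, and $0$ otherwise. The size is $|\rho|=(w_1^p+w_2^p)^{1/p}$.

We write $\rho(\sigma)$ for the value in state $\sigma$. Satisfying the diagonal always gives value at least $|\rho|/2$. For a family $\mathcal R$ of requests, put $\|\mathcal R\|=(\sum_{\rho\in\mathcal R}|\rho|^p)^{1/p}$.

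Now let the outer face be bounded by a 4-cycle $C$. A diagonal of an inner 4-face, or a simple request on it, is *flexible* if every coloring of $C$ extends to a coloring satisfying it. A double request is *flexible* if every coloring of $C$ extends to one in which $u$ and $z$ have the same color. All other diagonals and requests are *rigid*.

A flexible request can attain at least half its size in every state of $C$. The diagonal of a rigid double request is rigid.

## 3. Rigid requests

In this section $G$ is sturdy and has outer 4-cycle $C$. Requests lie on distinct inner faces. A *3-path* is a path with three edges.

**Lemma 3.** *Let $ab$ be a rigid diagonal of an inner 4-face $D$. We can write $C=uxvy$ and $D=uazb$ so that one of the following holds.*

*(I) Both $a$ and $b$ are second vertices of 3-paths from $u$ to $v$. If $ab$ is the diagonal of a rigid double request, then also $zv\in E(G)$.*

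*(II) The pair $ab$ is the only rigid diagonal in $G$. Among the colorings satisfying $uv$, one satisfies $ab$ and another is bichromatic on $D$.*

*Proof.* Apply Theorem C to $G+ab$, obtaining a patched copy $J$ of $T_n$. Each $K_i$ gives a 4-cycle of $J$, by replacing each patched vertex with the appropriate $s_j$. No two vertices have three common neighbors, so $K_1$ gives $C$ and $K_n$ gives $D$. In particular, $n\ge2$.

Suppose $n\ge3$. The disjoint paths $u_1x_1v_1y_2$ and $u_2u_3y_3v_2$ join the two pairs of opposite vertices of $K_2$, so they lie on different sides of it. Hence $K_2$ separates $x_1$ from $u_n$. The corresponding 4-cycle of $J$ does too, contradicting sturdiness.

So $n=2$. The only vertices of degree three in $T_2$ are the adjacent vertices $v_1,y_2$, and at most one is patched. Apart from $C$, $D$ and the faces of the patch, $J$ has two faces, both pentagons. Thus $J$ is induced in $G$, and every coloring of $J$ extends to $G$ by Theorem A. Put $u=u_1$, $x=x_1$ and $y=y_1$.

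*Case (a): no vertex is patched.* Then $zv$ is an edge and (I) holds.

*Case (b): $y_2$ is patched.* The patch has boundary $azbt'vt$, and $uatv$, $ubt'v$ are the required paths. We show that a double request on $ab$ is flexible.

In the bipartite patch, call the class containing $a,b,v$ white and the other class black. Consider a coloring of $C$, say with $u$ colored 1 and $v$ colored 1 or 2. If $v$ has color 2, color white vertices 2 and black vertices 1. If $v$ has color 1, color the other white vertices 2, the neighbors of $v$ in the patch 3, and the remaining black vertices 1. In both cases $z$ gets the color of $u$. So (I) holds.

*Case (c): $v_1$ is patched.* The patch $\Omega$ has boundary $xvyt'zt$, and we may write the pentagons as $L=uxtza$ and $L'=uyt'zb$. Call the class of $\Omega$ containing $x,y,z$ black and the other class white.

Color $u,z$ with 1, white vertices with 2, and black vertices other than $z$ with 3. Then $a$ and $b$ can independently receive 2 or 3. This gives the colorings in (II).

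It remains to prove uniqueness. Let $\Omega^\circ=V(\Omega)\setminus\{x,t,z,t',y\}$. This set contains $v$, and all neighbors of its vertices lie in $\Omega$. The only neighbors of $u$ in $\Omega$ are $x,y$. The only neighbor of $y$ on or inside $L$ is $u$, and symmetrically for $x$ and $L'$.

There is no 3-path $urr'v$. Indeed, triangle-freeness excludes $r'\in\{x,y\}$, so $r'$ would be a black vertex of $\Omega^\circ$, and $r$ would be a white neighbor of $u$.

There is no 3-path $xrr'y$ either. By parity it cannot lie in $\Omega$, so by symmetry assume $r\notin V(\Omega)$. Triangle-freeness gives $r\ne u$, so $r$ lies inside $L$. Then $r'=u$, giving a triangle.

Hence every rigid diagonal falls under case (c). Let $u',z'$ be the corresponding vertices for one of them. Then $z'$ has no neighbor on $C$, and has paths of length two to $u'$ and to both neighbors of $u'$ on $C$.

If $v$ is one of these three vertices, then $z'$ is a white vertex of $\Omega^\circ$. It then has no path of length two to $x$ or $y$, a contradiction. Thus $u'=u$. The paths to $u$, $y$ and $x$ show, respectively, that $z'$ is not in $\Omega^\circ$, not inside $L$, and not inside $L'$. The only remaining vertex with no neighbor on $C$ is $z$. So the face is $D$ and the diagonal is $ab$. ∎

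**Lemma 4.** *For any family of rigid requests there are three colorings, none bichromatic on $C$, such that each pair of each request is satisfied in at least two of them, for suitable colors of the auxiliary vertices.*

*Proof.* The empty family is covered by Theorem A. In outcome (II) of Lemma 3, use one coloring three times. So assume that (I) holds for every request.

The two diagonals of $C$ cannot both be joined by 3-paths: such paths would meet, and any common vertex gives a triangle. Write $C=uxvy$, where $uv$ is the diagonal that is so joined. Insert the auxiliary vertices into the graph. By (I), they also lie on 3-paths between $u$ and $v$.

Let $a_1,\dots,a_s$ be the second vertices of all 3-paths from $u$ to $v$, in order around $u$ from $x$ to $y$. Let $b_1,\dots,b_t$ be the third vertices, ordered likewise around $v$. Triangle-freeness makes these lists disjoint from each other and from $C$. Each requested pair is consecutive around $u$ or $v$, so it has the form $a_ia_{i+1}$ or $b_jb_{j+1}$.

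By planarity, the pairs $(i,j)$ for which $a_ib_j$ is an edge form a chain in the product order. Extend it to a chain from $(1,1)$ to $(s,t)$ in which each step increases one coordinate by one.

Color $u$ with 1, $v$ with 2, and $x,y$ with 3. A 3-path from $u$ to $v$ then has three possible colorings of its interior:
$$(3,1),\qquad(2,1),\qquad(2,3).$$
They correspond to the three positions of the reversed edge in the dual flow. Start with any of them on $(a_1,b_1)$ and follow the chain using these rules:

* when $i$ increases, interchange $(3,1)$ and $(2,1)$, and keep $(2,3)$;
* when $j$ increases, interchange $(2,1)$ and $(2,3)$, and keep $(3,1)$.

Each rule permutes the three options, preserves the color of the retained vertex, and has exactly one fixed point. So the three starting options give three colorings, and each consecutive pair is satisfied in exactly two.

The union of $C$ and the 3-paths is an induced subgraph, by triangle-freeness. Its faces are bounded by cycles of length at most six, and $u,v$ are opposite on each 6-face. Theorem A extends all three colorings. ∎

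**Corollary 5.** *Let $\mathcal H$ be a family of rigid requests, and let $R$ be a set of rigid diagonals of distinct other inner faces. There is a random coloring, never bichromatic on $C$, in which $\mathcal H$ has expected total value at least $\|\mathcal H\|$ and each member of $R$ is satisfied with probability at least $1/10$.*

*Proof.* Take colorings $\varphi_1,\varphi_2,\varphi_3$ from Lemma 4 for $\mathcal H\cup R$. Assign each pair an index $j$ such that it is satisfied in both colorings other than $\varphi_j$. Let $W_j$ be the total weight of the pairs of $\mathcal H$ with index $j$. Put $P_j=W_j^p/\sum_iW_i^p$, or $P_j=1/3$ if all $W_i$ vanish. Put $s_j=1-P_j^\beta$.

By concavity, $1\le\sum_jP_j^\beta\le3^{1-\beta}=2$, so $1\le\sum_js_j\le2$. Choose $\varphi_j$ with probability $s_j/\sum_is_i\le s_j$. The expected value of $\mathcal H$ is at least
$$\sum_jP_j^\beta W_j=\Big(\sum_jW_j^p\Big)^{1/p}\ge\|\mathcal H\|.$$
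Among any two indices, one has $P_i\le1/2$ and hence $s_i\ge1-2^{-\beta}>1/5$. So every pair is satisfied with probability at least $1/10$. ∎

## 4. Compressing quadrangulated regions

### Reductions and chords

Let $\Gamma$ be a connected plane multigraph with dual $G$. To *split* a vertex of degree four is to delete it and join its four half-edges in two non-crossing pairs. There are two ways to do this.

A *reduction* $\Gamma_0$ of $\Gamma$ is obtained by splitting some, but not all, vertices, provided the resulting drawing is connected. In particular, it contains no closed curve without vertices. Its edges correspond to edge-disjoint trails of $\Gamma$, so its flows are flows of $\Gamma$.

Record each split vertex by a short arc, called a *chord*, joining the two separated strands. The chords are pairwise disjoint and lie in faces of $\Gamma_0$. Contracting all of them recovers $\Gamma$, and contracting some gives an intermediate reduction.

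Suppose $\Gamma_0$ is bridgeless, so that each edge borders two distinct faces, and let $G_0$ be its dual. Faces of $\Gamma_0$ are open disks, which gives the following facts.

**(R1)** The chords cut each face into *cells*, and these cells and chords form a tree. The cells are the vertices of $G$. Mapping each cell to its face is a homomorphism $G\to G_0$. Hence colorings pull back, preserving the states of unsplit 4-faces.

**(R2)** Let a chord have ends on edges $e,e'$, and let $x,y$ be the faces across these edges from the chord. The corresponding 4-face of $G$ has an *inner diagonal*, formed by the two cells on either side of the chord. Its other diagonal, the *outer diagonal*, maps to $x,y$.

**(R3)** Chords joining distinct pairs of distinct edges define a simple planar graph on those edges. Hence their number is at most three times the number of edges they touch.

A vertex is a *cut point* if removing that point disconnects the drawing. A vertex of degree four with a loop is a cut point.

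**Lemma 6.** *Let $\Gamma$ be a connected bridgeless plane multigraph. Let $T\ne\emptyset$ contain all vertices of odd degree, and let $f\notin T$ have degree four. For $A\subseteq T$, put $\lambda(A)=\min\{d(S):S\cap T=A\}$. Splitting $f$ lowers $\lambda(A)$ by zero or two. Moreover:*

*(i) If $f$ is a cut point, one splitting gives a reduction. If this splitting lowers $\lambda(A)$, then $\lambda(A)=\lambda(A_1)+\lambda(A_2)$ for some $A_1,A_2$, with both terms positive.*

*(ii) Otherwise both splittings give reductions. Suppose one lowers $\lambda(A)$ and the other lowers $\lambda(B)$. Then $V(\Gamma)-f$ has a partition $Q_1,\dots,Q_4$ in which each part meets $T$ and receives exactly one edge from $f$. The set $(Q_1\cup Q_2)\cap T$ is $A$ or $T\setminus A$, the set $(Q_2\cup Q_3)\cap T$ is $B$ or $T\setminus B$, and*
$$d(Q_1)+d(Q_3),\quad d(Q_2)+d(Q_4)\ \le\ \lambda(A)+\lambda(B)-2.\tag{1}$$

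*Proof.* For $S\subseteq V(\Gamma)-f$, the new cut size is $\min(d(S),d(S+f))$, with one exception. The exception is that one joined pair of edges leads into $S$ and the other into $V(\Gamma)-f-S$. Then $d(S)=d(S+f)$ and the size drops by two. The parity of $d(S)$ depends only on $S\cap T$. So $\lambda(A)$ can drop only through an exceptional $S$ with $d(S)=\lambda(A)$.

(i) Since there are no bridges, the drawing minus $f$ has two components $X,Y$, each containing two half-edges at $f$. By planarity these are consecutive. Join each half-edge of $X$ to one of $Y$; the result is connected. An exceptional minimizer $S$ satisfies $d(S)=d(S\cap X)+d(S\cap Y)$, with both terms positive. Since $\lambda$ is subadditive, these terms equal $\lambda(A\cap X)$ and $\lambda(A\cap Y)$.

(ii) Let $v_1,\dots,v_4$ be the other ends of the edges at $f$, in cyclic order. After complementing in $V(\Gamma)-f$ if necessary, we have exceptional minimizers $S\ni v_1,v_2$ and $S'\ni v_2,v_3$. Put $Q_1=S\setminus S'$, $Q_2=S\cap S'$ and $Q_3=S'\setminus S$, and let $Q_4$ be the rest.

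In $\Gamma-f$ the cuts of $S,S'$ have sizes $\lambda(A)-2$ and $\lambda(B)-2$. Submodularity and symmetry of the cut function give (1). If some $Q_i$ missed $T$, the two parts cyclically adjacent to it would have cut sizes at least $\lambda(A)$ and $\lambda(B)$, contrary to (1). ∎

The next statement is a form of the folding lemma of Klostermeyer and Zhang [14].

**Corollary 7.** *Suppose that $\Gamma$ is connected, has at least two vertices, and has no odd cut of size below five. Any vertex $f$ of degree four can be split to give a reduction with no odd cut of size below five.*

*Proof.* Use $T=V(\Gamma)-f$. Only a value $\lambda(A)=5$ can cause a failure. In Lemma 6(i), one summand would be odd and less than five. In Lemma 6(ii), with $\lambda(A)=\lambda(B)=5$, two opposite parts would have odd cuts whose sizes sum to at most eight. Both are impossible. ∎

### A minimal reduction

Let $\Gamma$ be a sturdy dual and $Z$ a set of vertices of degree four. Let $T$ consist of $Z$ and all vertices of degree other than four, and assume $|T|\ge4$.

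A reduction retaining $T$ is *admissible* if $\lambda(A)\ge4$ for all $\emptyset\ne A\subsetneq T$, with equality only when $A$ or $T\setminus A$ is a single vertex of $Z$. The graph $\Gamma$ itself is admissible. An admissible reduction has no odd cut of size below five.

**Lemma 8.** *An admissible reduction $\Gamma_0$ with the fewest vertices is sturdy. Every set $F$ of its vertices of degree four satisfies $|F|\le\frac32d(F)+35|Z|$.*

*Proof.* A splitting can destroy admissibility only by lowering some $\lambda(A)\le6$. All positive values of $\lambda$ are at least four. By minimality and Lemma 6(i), no vertex outside $T$ is a cut point. In particular, all vertices of degree four are loopless.

*Sturdiness.* Suppose $\Gamma_0$ is not sturdy. By admissibility, there is a set $U$ with $|U|\ge2$ and $d(U)\le4$ such that $U\cap T$ is empty or a single vertex of $Z$. Choose such a set with $d(U)$ minimum. Let $f_0$ be the vertex of $U\cap T$ if there is one, and any vertex of $U$ otherwise. Every subset of $U$ containing $f_0$ has cut size at least $d(U)$.

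Take $f\in U-f_0$. Apply Lemma 6(ii) with terminal set $\{f_0\}\cup(V(\Gamma_0)\setminus U)$ and $A=B=\{f_0\}$. The four parts cannot all contain terminals. So for some splitting of $f$, with new cut function $d_1$, every subset of $U_1=U-f$ containing $f_0$ still has cut size at least $d(U)$. In particular, $d_1(U_1)=d(U)$, and no new edge has both ends outside $U_1$.

For any $S$ not containing $f_0$,
$$d_1(S)\ge d_1(S\setminus U_1)+d_1(U_1\setminus S)-d_1(U_1)\ge d(S\setminus U).$$
The sets $S$ and $S\setminus U$ contain the same vertices of $T$. So the new reduction is admissible, a contradiction.

*The inequality.* First suppose that no vertex of $F$ is in $Z$ or adjacent to $Z$. For $f\in F$, minimality and Lemma 6(ii) give parts $Q_1,\dots,Q_4$ for which both sums in (1) are at most ten. If $d(Q_i)\le4$, sturdiness would make $Q_i$ a single vertex of $Z$ adjacent to $f$. Hence $d(Q_i)=5$ for all $i$.

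Split all vertices of $F$ using Corollary 7, and view the resulting edges as trails in $\Gamma_0$. The set $Q_i\setminus F$ still has an odd cut, so at least five trails have exactly one end in $Q_i$. These use up the five edges leaving $Q_i$. Hence no trail uses two of those edges.

It follows that one trail through $f$ stays in $Q_1\cup Q_2\cup\{f\}$ and the other in $Q_3\cup Q_4\cup\{f\}$, up to a cyclic shift of indices. They are distinct and meet only at $f$. At most $d(F)/2$ trails pass through $F$, so (R3) gives $|F|\le\frac32d(F)$.

In general, remove from $F$ the at most $5|Z|$ vertices in or adjacent to $Z$. This increases $d(F)$ by at most $20|Z|$, and the bound follows. ∎

### Keeping the requests

Call a sturdy graph *$c$-thin* if, in its dual, $|F|\le c(d(F)+1)$ for every set $F$ of vertices of degree four.

**Proposition 9.** *Let $G$ be sturdy with outer 4-cycle $C$. Let $Z_0$ be a set of 4-faces containing the outer face. Let $R$ be a set of $k$ diagonals of distinct 4-faces outside $Z_0$. Then one of the following holds.*

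*(i) Every coloring of $C$ extends to one satisfying at least $k/30$ members of $R$.*

*(ii) Some reduction of the dual of $G$ retains $Z_0$ and has a sturdy $c$-thin dual $G_2$, where $c$ depends only on $|Z_0|$. There is a multiset $R_2$ of at least $k/30$ diagonals of 4-faces of $G_2$ outside $Z_0$, using at most one diagonal of each face. Whenever a coloring of $G_2$ satisfies $j$ members of $R_2$, some coloring of $G$ with the same states on $Z_0$ satisfies at least $j/2$ members of $R$.*

*Proof.* Let $\Gamma$ be the dual of $G$. Let $Z$ consist of $Z_0$, its neighbors of degree four, and at most three further vertices of degree four, chosen so that $|T|\ge4$. Choose an admissible reduction $\Gamma_0$ with the fewest vertices. Subject to this, maximize the number of members of $R$ that are inner diagonals of chords. Let $G_0$ be its dual. No chord ends on an edge incident with $Z_0$.

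There are five kinds of members of $R$:

| Kind | Description |
|---|---|
| 0 | diagonal of an unsplit face |
| 1 | outer diagonal of a chord with ends on distinct edges |
| 2 | inner diagonal of a chord with ends on distinct edges |
| 3 | inner diagonal of a chord with both ends on one edge |
| 4 | outer diagonal of a chord with both ends on one edge |

Let $n_i$ be the number of kind $i$.

**Step 1: $n_4\le3(n_2+n_3)$.** Let $ab$ have kind 4, with chord $f$ ending twice on $e$. Let $P$ be the part of $e$ between the ends of $f$. The cells $a,b$ lie in the face across $e$ from $f$, so a path in the tree of that face joins them. Any chord $f'$ on this path has exactly one end on $P$.

Changing the splitting at $f$ turns $P$ into a closed curve. Changing it also at $f'$ splices this curve into an edge. The result is a reduction with the same underlying abstract multigraph as $\Gamma_0$, and $ab$ is now an inner diagonal. By maximality, the original inner diagonal of $f'$ belongs to $R$.

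Thus each pair of kind 4 lies within one component of the forest formed by the pairs of kinds 2 and 3. Since $R$ forms a simple planar graph, the claim follows.

Consequently one of $n_0,\dots,n_3$ is at least $k/10$. If it is $n_0$, take $G_2=G_0$ and apply Lemma 8.

Otherwise fix such a kind. By Theorem A, $G_0$ has an independent set $I$ such that at least $k/30$ chords of this kind lie in faces belonging to $I$. Call these chords *selected*. Contract only the selected chords, and let $G_1$ be the resulting dual. From now on, cells are taken with respect to the selected chords. Faces outside $I$ are single cells, and colorings of $G_1$ pull back to $G$.

**Step 2: kind 3.** Extend the given coloring of $C$ to $G_0$ and pull it back to $G_1$. Each selected chord, together with the part of its edge between its ends, bounds a pocket. Pockets are nested or disjoint. A cell in a pocket has just one neighbor, namely the face across that edge.

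Working from outer pockets inward, recolor the cell just inside each chord so that it differs from this neighbor and from the cell just outside. This satisfies all selected pairs and changes no vertex of $C$. So (i) holds.

**Step 3: kinds 1 and 2.** Group the selected chords into *classes* according to the pair $\{e,e'\}$ of edges they join. Each edge borders at most one face of $I$, so a class lies in one face $z$. Let $x,y$ be the faces across $e,e'$. A class of size $t$ gives 4-faces
$$xz_{i-1}yz_i\qquad(1\le i\le t)$$
of $G_1$, in which $z_1,\dots,z_{t-1}$ have degree two.

Call it a *corner class* if $e,e'$ are both incident with a vertex $g$ of degree four in $\Gamma_0$. Then $g\notin Z_0$, and $xzy$ is a subpath of the 4-face $g$ of $G_0$. One end cell, say $z_0$, is cut off at this corner. It has degree two in $G_1$ and lies only on $g$ and on the first face of the class.

Obtain $\Gamma_2$ from $\Gamma_0$ by contracting one chord of each non-corner class, and let $G_2$ be its dual. Each class has a *representative* 4-face of $G_2$ with diagonal $xy$: its contracted chord, or $g$.

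For a class of size $t$, put into $R_2$ exactly $t$ copies of a diagonal of its representative. Use $xy$ for kind 1 and the other diagonal for kind 2. If two classes share a representative, they use the same diagonal because $I$ is independent.

Pull a coloring of $G_2$ back to $G_1$, and consider a class whose diagonal in $R_2$ is satisfied. For kind 1, all its pairs are satisfied. For kind 2, the vertices $x,y$ have the same color, and there are three possibilities.

* In a corner class, recolor $z_{t-1},\dots,z_0$ in turn to satisfy all $t$ pairs.
* In a non-corner class with $t=1$, the pair is already satisfied.
* In a non-corner class with $t\ge2$, recolor $z_1,\dots,z_{t-1}$ in turn to satisfy at least $t-1\ge t/2$ pairs.

The recolored vertices lie on no face of another class or of $Z_0$. This proves the last assertion of (ii).

**Step 4: $G_2$ is sturdy and thin.** Let $d_0,d_2$ be the cut functions of $\Gamma_0,\Gamma_2$. For $U\subseteq V(\Gamma_2)$, put $U_0=U\cap V(\Gamma_0)$. Then $d_0(U_0)\le d_2(U)$.

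Suppose $U$ is nonempty and proper, with $d_2(U)\le4$. By Lemma 8, after complementing we may assume that $U_0$ is empty or a single vertex $g$ of degree four.

If $U_0$ is empty, every edge of $\Gamma_0$ touched by a chord in $U$ contributes at least two to $d_2(U)$. Two contracted chords touch at least three edges, so $U$ is a single chord. If $U_0=\{g\}$, the four edges at $g$ already contribute four. Any chord in $U$ would then join two of them and belong to a corner class. So $U=\{g\}$. Hence $G_2$ is sturdy.

Finally, let $U$ consist of vertices of degree four. Lemma 8 gives $|U_0|\le\frac32d_2(U)+35|Z|$. The chords in $U$ touch at most $4|U_0|+d_2(U)/2$ edges of $\Gamma_0$, and (R3) bounds their number by three times this. Since $|Z|\le5|Z_0|+3$, thinness follows. ∎

## 5. Flexible requests

A *kernel* for $Z\subseteq V(G)$ is a subgraph $H$ containing $Z$ such that every coloring of $Z$ that extends to $H$ also extends to $G$. Call $G$ *$c$-compressible* if, in every subgraph of $G$, every vertex set $Z$ has a kernel with at most $c|Z|$ vertices.

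**Lemma 10.** *A sturdy $c$-thin graph $G$ is $c'$-compressible, where $c'$ depends only on $c$.*

*Proof.* Let $H$ be a minimal kernel for $Z\neq\emptyset$ in a subgraph of $G$. Then $H=Z$ or $H$ is $Z$-critical. Since $|V(H)|\le|Z|+2|E(H)|$, it suffices to bound $|E(H)|$. We may assume $|E(H)|\ge5$.

Let $F$ be the set of 4-faces of $G$ whose boundaries lie in $H$. Every 4-cycle of $G$ bounds a face, so each face of $H$ outside $F$ has length at least five. By Theorem B, at most $\eta|Z|$ edges lie on such faces. Hence $d(F)\le\eta|Z|$, and
$$|E(H)|\le\eta|Z|+2|F|\le\eta|Z|+2c(\eta|Z|+1).\qquad∎$$

The first step of the next proof adapts the scattered-set idea of Dvořák and Mnich [8].

**Lemma 11.** *For each positive integer $c$ there is $\varepsilon>0$ with the following property. Let $G$ be $c$-compressible, and let $\psi$ color a set $S$ of four vertices. Let $R$ be an index set of size $k$. For $r\in R$, let $A_r$ be a set of at most two vertices, and let $\varphi_r$ be a coloring of $G$ extending $\psi$.*

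*Suppose that adding, for every $r$, a new vertex $r$ with neighborhood $A_r$ gives a planar graph $G^+$. Then some coloring of $G$ extends $\psi$ and agrees with $\varphi_r$ on $A_r$ for at least $\varepsilon k^{3/4}$ indices $r$.*

*Proof.* Put $\ell=6c+1$ and take $h$ from Theorem D. Define
$$M(t)=16(4ht)^3,\qquad t_0=1,\qquad t_{i+1}=8h^2t_i\bigl(3+c+45M(t_i)\bigr).$$
Let $k_0=4t_{2h}$ and $\varepsilon=k_0^{-3/4}$. We use induction on $k\ge1$. If $k\le k_0$, any $\varphi_r$ works. Assume $k>k_0$.

**Step 1: find disjoint balls.** Take the sets $W(\cdot)$ for $G^+$. The *load* of a vertex is the number of $r\in R$ for which it belongs to $W(r)$.

For each $r$, at most $h$ of the $2h$ intervals $(t_i,t_{i+1}]$ contain the load of a vertex of $W(r)$. So one interval $(t,t']$ is avoided by at least $k/2$ indices. Put $M=M(t)$, and let $X$ be the set of vertices of load greater than $t'$. Then $|X|\le hk/t'$.

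Among those indices, greedily choose a set $Q$ of size at least $k/(2ht)$ such that the sets $W(r)\setminus X$ are pairwise disjoint. Discard the indices that belong to $X$.

Put $X_0=(X\cap V(G))\cup S$. For $r\in Q$, let $B_r$ be the ball of radius $\ell$ about $r$ in $(G+r)-X_0$. By Theorem D, these balls are pairwise disjoint. Let $N_r$ be the set of vertices of $X_0$ with a neighbor in $B_r$.

**Step 2: form a smaller instance.** Let $H_0$ be a kernel for $X_0$ in $G$ with at most $c|X_0|$ vertices. Discard the at most $c|X_0|$ indices whose balls meet $H_0$. Also discard those with $|N_r|\ge3$. Contracting the balls and applying the edge bound for bipartite planar graphs shows that there are at most $2|X_0|$ of these.

The remaining two-element sets $N_r$ form a planar graph on $X_0$. So there are at most $5|X_0|$ distinct sets $N_r$, and at most $45|X_0|$ distinct *types* $(N_r,\varphi_r|_{N_r})$. Divide the indices of each type into groups of size $M$, discarding the remainder.

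The total number of discarded indices is at most
$$(3+c+45M)(hk/t'+4)\le k/(4ht).$$
Hence the number $k'$ of groups satisfies $k/(4htM)\le k'<k$.

Choose one index $r$ from each group. Apply induction to $H_0$ with the sets $N_r$ and the colorings $\varphi_r|_{H_0}$. The planarity hypothesis holds by contracting the balls $B_r$, which avoid $H_0$.

Since $H_0$ is a kernel, we obtain a coloring $\varphi$ of $G$ that extends $\psi$ and agrees with $\varphi_r$ on $N_r$ for all $r$ in a set $Q'$. Here $Q'$ is a union of at least $\varepsilon(k')^{3/4}$ groups.

**Step 3: recolor locally.** Let $H$ be a kernel in $G$ for $Z=S\cup\bigcup_{r\in Q'}A_r$, with $|V(H)|\le c|Z|\le3c|Q'|$. For at least half of the $r\in Q'$, the ball $B_r$ contains at most $6c$ vertices of $H$.

For such an $r$, let $U_r$ be the union of the components of $H-X_0$ that meet $A_r$. A path in $H-X_0$ that starts in $A_r$ and leaves $B_r$ has its first $\ell>6c$ vertices in $B_r$. So $U_r\subseteq B_r$.

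All neighbors of $U_r$ in $H-U_r$ lie in $N_r$, as does $A_r\cap X_0$. We can therefore replace $\varphi|_H$ by $\varphi_r$ on all these sets $U_r$ simultaneously. The result is a coloring of $H$, so its restriction to $Z$ extends to $G$. The number of indices on which it agrees as required is at least
$$\frac{|Q'|}{2}\ge\frac{\varepsilon M}{2}\Big(\frac{k}{4htM}\Big)^{3/4}=\varepsilon k^{3/4}.\qquad∎$$

## 6. Proof of Theorem 2

An *instance* is a connected triangle-free plane graph $G$ with outer 4-cycle $C$, together with a family $\mathcal R$ of requests on distinct inner 4-faces. For a state $\sigma$ of $C$, let $\operatorname{val}(\sigma)$ be the maximum total value of a coloring with that state. It is defined for all three states by Theorem A.

**Proposition 12.** *There is an absolute constant $K_0\ge2$ with the following property. In a sturdy instance, let $g$ be the minimum of $\operatorname{val}$ over all states, and let $V$ be its maximum over the two non-bichromatic states. Then $V+K_0g\ge\|\mathcal R\|$.*

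*Proof.* Normalize so that $\|\mathcal R\|=1$, and define $\theta$ by $\theta^{p-1}=1/14400$. A request is *heavy* if its size is at least $\theta$, and *light* otherwise. There are at most $\theta^{-p}$ heavy requests. Each flexible request has size at most $2g$.

Let $\mathcal H$ be the family of heavy rigid requests. Put $a=\|\mathcal H\|$ and $\Delta=V-a$. Corollary 5 gives $\Delta\ge0$.

Let $w_1\ge w_2\ge\cdots$ be the sizes of the light requests. We claim that, for an absolute constant $K_1$,
$$w_k\le K_1g\,k^{-3/4}+\min(\theta,\,2400\Delta/k).\tag{2}$$

Apply Proposition 9 to the diagonals of the first $k$ light requests. Let $Z_0$ consist of the outer face and the faces of $\mathcal H$, so $|Z_0|\le1+\theta^{-p}$ is bounded by an absolute constant. Each of these diagonals, when satisfied, contributes value at least $w_k/2$.

In outcome (i), $g\ge kw_k/60$, which gives (2). In outcome (ii), there are two cases.

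* At least $k/60$ members of $R_2$ are flexible in $G_2$. By Lemmas 10 and 11, every coloring of $C$ extends to one satisfying at least $\varepsilon(k/60)^{3/4}$ of them, with $\varepsilon$ absolute. Returning to $G$ gives $g\ge\varepsilon(k/60)^{3/4}w_k/4$.
* At least $k/60$ members of $R_2$ are rigid in $G_2$. The requests of $\mathcal H$ are also rigid in $G_2$, since colorings pull back to $G$. Apply Corollary 5 in $G_2$, and return to $G$ with the same states on $Z_0$. Taking expectations gives
$$V\ge a+\frac{k}{60}\cdot\frac1{10}\cdot\frac12\cdot\frac{w_k}2=a+\frac{kw_k}{2400}.$$

This proves (2). Now
$$\sum_{k\ge1}\min(\theta,2400\Delta/k)^p\le\int_0^\infty\min(\theta,2400\Delta/x)^p\,dx=\frac p{p-1}\,2400\,\theta^{p-1}\Delta\le\frac\Delta2.$$
Also $\sum_k k^{-3p/4}$ converges. Minkowski's inequality, with the heavy flexible requests absorbed into the last term, gives
$$1\le y+K_2g,\qquad\text{where } y=(a^p+\Delta/2)^{1/p},$$
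for an absolute constant $K_2\ge1$.

If $y\le1/2$, then $2K_2g\ge1$. Otherwise
$$\Delta/2=y^p-a^p\ge y^{p-1}(y-a)\ge(y-a)/2,$$
so $y\le V$. In both cases $K_0=2K_2$ works. ∎

We now replace the interior of a 4-cycle by a single request, in such a way that no loss accumulates along nested cycles. Put $K=K_0+2$.

**Proposition 13.** *For every instance there are a number $g\ge0$ and a request $\rho$ on $C$ such that*
$$\operatorname{val}(\sigma)\ge g+\rho(\sigma)\ \text{ for all }\sigma,\qquad Kg+|\rho|\ge\|\mathcal R\|.$$

*Proof.* We use induction on the number of vertices.

Suppose a 4-cycle $D$ does not bound a face. Apply induction to the instance inside $D$, obtaining $g_1,\rho_1$. Delete the interior of $D$, place $\rho_1$ on the new face, and apply induction again, obtaining $g_2,\rho$. Gluing colorings gives $\operatorname{val}\ge g_1+g_2+\rho$. With $\mathcal R_{\rm out}$ denoting the requests outside $D$,
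$$\|\mathcal R\|\le\bigl(\|\mathcal R_{\rm out}\|^p+(Kg_1+|\rho_1|)^p\bigr)^{1/p}\le Kg_1+\bigl(\|\mathcal R_{\rm out}\|^p+|\rho_1|^p\bigr)^{1/p}\le K(g_1+g_2)+|\rho|.$$

So assume every 4-cycle bounds a face, and put $g=\min_\sigma\operatorname{val}(\sigma)$. It suffices to find a request $\rho'$ on $C$ with
$$\operatorname{val}\ge\rho'\qquad\text{and}\qquad|\rho'|+K_0g\ge\|\mathcal R\|.\tag{3}$$
Indeed, obtain $\rho$ by replacing each weight $w$ of $\rho'$ with $\max(w-g,0)$. Then $g+\rho(\sigma)\le\max(g,\rho'(\sigma))\le\operatorname{val}(\sigma)$, and $|\rho|\ge|\rho'|-2g$.

If $G$ is sturdy, Proposition 12 gives (3) with a simple request of weight $V$. If $G$ has a face of length at least five, we can make $G$ sturdy by attaching pendant 5-cycles in that face, without changing $\operatorname{val}$. The remaining graphs are $C$ itself, for which (3) is trivial, and $K_{2,3}$.

Let $G=K_{2,3}$, with $C=uxvy$ and a fifth vertex $z$ adjacent to $u,v$. Let $\rho_1,\rho_2$ be the requests on the inner faces, allowing weight zero. Coloring $z$ like $x$ or like $y$ copies the state of $C$ to either inner face. Hence each $\rho_i$, transferred to $C$, satisfies $\operatorname{val}\ge\rho_i$. There are four cases.

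1. Both requests are simple with diagonal $uv$. Take their sum.
2. One of them, say $\rho_2$, is double with diagonal $uv$. In every state of $C$, either $uv$ is satisfied or the face of $\rho_2$ can be made bichromatic. So $g\ge|\rho_2|/2$, and we take $\rho'=\rho_1$.
3. Exactly one has diagonal $uv$, and it is simple. In every state we can satisfy one of the two requested diagonals. So $g\ge\min_i|\rho_i|/2$, and we take the larger request.
4. Neither has diagonal $uv$. Including auxiliary vertices, the requested pairs form a path from $x$ to $y$ through common neighbors of $u,v$. It has $m\in\{2,3,4\}$ pairs.

In the last case, if $m=2$ the two pairs form a double request on $C$, which we take as $\rho'$. If $m\ge3$, list the weights as $w_1\ge w_2\ge w_3\ge w_4$, with $w_4=0$ when $m=3$. When $xy$ is satisfied, any three of the pairs can be satisfied together. Since $2^p=3$ and $(1+t)^p-t^p$ increases with $t$, we have $(w_2+w_3)^p\ge w_2^p+2w_3^p$. Hence
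$$(w_1+w_2+w_3)^p\ge w_1^p+w_2^p+w_3^p+w_4^p.$$
The simple request on $xy$ of weight $w_1+w_2+w_3$ therefore satisfies (3). ∎

*Proof of Theorem 2.* Pairs that are edges of $G$ are always satisfied, so we may omit them. In a drawing of $G+X$, replace each $ab\in X$ by two new common neighbors of $a,b$ that form a 4-face with them. Put the simple request $ab$ of weight $w(ab)$ on this face.

Add a disjoint outer 4-cycle, and join components by edges drawn outside the requested faces. This gives an instance. By Proposition 13, some state has value at least $g+|\rho|\ge\|w\|_p/K$. ∎

## 7. Proof of Theorem 1

We may assume that $n\ge4$. Joining components by edges does not increase the number of colorings, so we may also assume that $G$ is connected. Fix a drawing and put $s=\sum_f(|f|-4)$, summed over all faces. If $s=0$, then $G$ is bipartite and has at least $2^{n/2}$ colorings. Assume $s\ge1$.

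We use the following Kempe-chain bound from [15, 10]:

> If a coloring has $q$ bichromatic 4-faces, then $G$ has at least $2^{(2q+s)/6}$ colorings. $\qquad(4)$

To see this, note that $|E(G)|=2n-4-s/2$. Apply Euler's formula to the three subgraphs induced by two colors. Together they have $2n$ vertices, $|E(G)|$ edges and at least $q$ faces. So together they have at least $2n-|E(G)|+q-3>q+s/2$ components. One of them has at least a third of these components, and its two colors can be interchanged independently on each component. This proves (4).

If $s\ge n^\gamma/60$, then (4) proves the theorem. Assume $s<n^\gamma/60$.

Using Corollary 7, split all vertices of degree four in the dual of $G$. The resulting reduction $\Gamma_0$ has $\frac12\sum_{|f|\ge5}|f|\le5s/2$ edges. Its dual has no loops or triangles, so it is 3-colorable. The number of chords is the number of 4-faces of $G$, which is at least $n-2-3s/2$ by Euler's formula.

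Choose an independent set $I$ in the dual of $\Gamma_0$ whose faces contain at least a third of the chords. Consider only these chords. Let $L$ of them have both ends on one edge. Group the others into classes according to the pair of edges they join. Each class lies in a single face, and by (R3) there are at most $8s$ classes.

Contract one chord from each class, and let $G_1$ be the dual of the result. It has no loops or triangles, since it maps homomorphically to the dual of $\Gamma_0$. Give the inner diagonal of each contracted chord a weight equal to the size of its class minus one. By (R1) these are distinct pairs of distinct vertices, and they can be drawn in their own faces. Their total weight $W$ satisfies
$$L+W\ge\frac{n-2-3s/2}{3}-8s\ge\frac n3-10s\ge\frac n6.$$

By Theorem 2 and Hölder's inequality, some coloring of $G_1$ satisfies weight at least $W/(K(8s)^\beta)$. Pull it back to $G$.

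Consider a class whose pair is satisfied. The faces $x,y$ across its two edges lie outside $I$, so they are single vertices of $G_1$. Both are adjacent to both vertices of the satisfied pair, so they have the same color. For every other chord of the class, the inner diagonal maps to one vertex of $G_1$ and the outer diagonal maps to $x,y$. Its 4-face is therefore bichromatic.

The $L$ chords with both ends on one edge also give bichromatic faces, since each of their diagonals maps to a single vertex. Hence
$$q\ge L+\frac{W}{K(8s)^\beta}\ge\frac{n}{6K\,n^{\beta\gamma}}=\frac{n^\gamma}{6K},$$
where we used $8s\le n^\gamma$ and $\gamma(1+\beta)=1$. Now (4) proves Theorem 1. ∎
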